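\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Inc}{\mathrm{Inc}(\NN)}
\newcommand{\nmod}{n_{\mathrm{mod}}}
\newcommand{\nvar}{n_{\mathrm{var}}}
\newcommand{\nid}{n_{\mathrm{id}}}

\begin{document}

\begin{abstract}
How many observed variables must one inspect at a time to recognise the
Gaussian $k$-factor model? This question of Drton, Sturmfels, and
Sullivant can be asked for the model itself, for its Zariski closure, and
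for its ideal. For $k\leq 2$ all three answers are known to be $2k+2$. We
show that in general they have three different orders of growth.

For the Zariski closure the answer is exactly $2k+2$. For the model it is
exactly $\lfloor (k+3)^2/4\rfloor$: a covariance matrix admits $k$ factors
if and only if all its principal submatrices of that size do, and no
smaller size suffices. For the ideal the answer is at least
$(k/60)^{k/2}$. In particular, every equivariant Gr\"obner basis of that
ideal contains a polynomial in superexponentially many observed variables.
The proofs view the unknown diagonal of a symmetric matrix as a point of a
Lagrangian Grassmannian.
\end{abstract}

\title{Three thresholds for the Gaussian $k$-factor model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

\subsection*{Finiteness in factor analysis}
Fix $k\geq 1$. The {\em Gaussian $k$-factor model} with $n$ observed
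variables is the set of covariance matrices
\[ F_{k,n}:=\{\Psi+SS^T \mid \Psi\in\RR^{n\times n}
\text{ diagonal with } \Psi_{ii}>0,\ S\in\RR^{n\times k}\}. \]
Its equations involve only off-diagonal entries. For a field $K$ and a
finite set $N$, let $R_N$ be the polynomial ring over $K$ in variables
$y_{ij}=y_{ji}$ with $i,j\in N$ distinct, and let $I_{k,N}$ be the kernel
of
\[ R_N\to K[x_{ia}\mid i\in N,\ 1\leq a\leq k],\qquad
y_{ij}\mapsto x_i\cdot x_j:=\sum_{a=1}^k x_{ia}x_{ja}. \]
Let $X_{k,N}$ be the zero set of $I_{k,N}$ over the algebraic closure of
$K$. For $N=\{1,\ldots,n\}$ we write $I_{k,n}$ and $X_{k,n}$. If $K=\RR$,
then $I_{k,n}$ generates the ideal of $F_{k,n}$.

Drton, Sturmfels, and Sullivant \cite{DSS} asked whether, for fixed $k$,
everything is decided by a bounded number of observed variables at a time.
There are three versions of this question. Each leads to a threshold,
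which we take to be $\infty$ if no number with the required property
exists.
\begin{itemize}
\item $\nmod(k)$ is the least $n_0$ such that, for all $n\geq n_0$, a real
symmetric $n\times n$-matrix lies in $F_{k,n}$ as soon as all its
principal $n_0\times n_0$-submatrices lie in $F_{k,n_0}$.
\item $\nvar(k)$ is the least $n_0$ with the corresponding property for
the varieties $X_{k,n}$.
\item $\nid(k)$ is the least $n_0$ such that, for all $n\geq n_0$, the
ideal $I_{k,n}$ is generated by the $I_{k,N}$ with
$N\subseteq\{1,\ldots,n\}$ and $|N|=n_0$.
\end{itemize}

De Loera, Sturmfels, and Thomas \cite{dLST} showed that $\nid(1)=4$.
Brouwer and Draisma \cite{BD} developed equivariant Gr\"obner bases and
used them to show that $\nid(2)=6$. Drton and Xiao \cite{DX} proved that
$\nmod(1)=4$ and $\nmod(2)=6$, and left open whether $\nmod(k)$ is finite
for larger $k$. Draisma \cite{Dr} proved that $\nvar(k)$ is always finite,
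and this was extended to a large class of parameterised varieties in
\cite{DEFM}. These last two proofs rest on Noetherianity up to symmetry
and give no value for $\nvar(k)$.

The values just listed all equal $2k+2$, the number of indices in an
off-diagonal $(k+1)\times(k+1)$-minor. We show that this pattern persists
for the variety, and that from $k=3$ on it fails for both the model and
the ideal.

\subsection*{The variety and the model}
The first two thresholds can be determined exactly.

\begin{thm}\label{thm:Variety}
Over any field and for all $k$ we have $\nvar(k)=2k+2$. In particular,
for $n\geq 2k+2$ the ideal $I_{k,n}$ is the radical of the ideal generated
by the $I_{k,N}$ with $|N|=2k+2$.
\end{thm}

So one ordinary elimination, for matrices of size $2k+2$, produces
set-theoretic equations for all $n$.

\begin{thm}\label{thm:Model}
For all $k$ we have
\[ \nmod(k)=\left\lfloor\frac{(k+3)^2}{4}\right\rfloor
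=2k+2+\left\lfloor\frac{(k-1)^2}{4}\right\rfloor. \]
The value is the same if only positive definite matrices are considered.
\end{thm}

\subsection*{The ideal}
For a positive integer $c$ set
\[ g_c:=\binom{c+1}{2}!\ \prod_{i=1}^c\frac{(i-1)!}{(2i-1)!}. \]
This is the number of standard shifted tableaux of shape
$(c,c-1,\ldots,1)$. The sequence starts $1,1,2,12,286,33592,23178480$.

\begin{thm}\label{thm:Ideal}
Let $K$ have characteristic zero, and let $c\geq 3$ satisfy
$\binom c2\leq k$. Then there is a finite set $N$ with
\[ |N|\ \geq\ \binom{c+1}{2}-1+2\left(k+1-\binom c2\right)g_c \]
such that the ideals $I_{k,N\setminus\{i\}}$, $i\in N$, do not generate
$I_{k,N}$, and do not even define the same projective scheme. In
particular $\nid(k)\geq|N|$, and
\[ \nid(k)\geq (k/60)^{k/2}\quad\text{for all } k. \]
\end{thm}

This is a lower bound only. Finiteness of $\nid(k)$ is a special case of a
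conjecture in \cite{DEFM}, which we neither use nor address here.
Table~\ref{tab:Values} compares the three thresholds.

\begin{table}[ht]
\begin{tabular}{|l|rrrrrrrrr|}
\hline
$k$ & 1&2&3&4&5&6&10&15&21\\
\hline
$\nvar(k)=$ & 4&6&8&10&12&14&22&32&44\\
$\nmod(k)=$ & 4&6&9&12&16&20&42&81&144\\
$\nid(k)\geq$ & 4&6&9&13&17&33&586&67204&46356987\\
\hline
\end{tabular}
\medskip
\caption{The thresholds for the variety and the model, and a lower bound
for the threshold of the ideal in characteristic zero.}
\label{tab:Values}
\end{table}

Theorem~\ref{thm:Ideal} also shows how the computation in \cite{BD} must
grow with $k$. Recall that $\Inc$ is the monoid of strictly increasing
maps $\NN\to\NN$, acting on the indices of the variables.

\begin{cor}\label{cor:GB}
In characteristic zero, and for any term order preserved by $\Inc$, every
$\Inc$-Gr\"obner basis of $\bigcup_n I_{k,n}$ contains a polynomial in
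which at least $(k/60)^{k/2}$ distinct indices occur.
\end{cor}

We outline the proofs. The off-diagonal entries of a symmetric matrix
determine a Lagrangian subspace of a sum of $n$ symplectic planes. A
choice of diagonal determines another, and the two meet in the kernel of
the completed matrix. In Section~\ref{sec:Exchange} we allow diagonal
entries to be infinite or unspecified, and derive an exchange inequality
for such partial diagonals. It shows that every completion of low rank is
close to one fixed partial diagonal. This gives Theorem~\ref{thm:Variety}
in Section~\ref{sec:Variety} and Theorem~\ref{thm:Model} in
Section~\ref{sec:Model}. In Section~\ref{sec:Ideal} we count completions
by Schubert calculus and obtain an equation of degree at least $g_c$ in a
{\em diagonal} entry. Polarising it removes the diagonal entries and
converts its high degree into a large number of indices.

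\section{An exchange inequality for partial diagonals}\label{sec:Exchange}

In this section $K$ is any field, $N$ is a set of size $n$, and $y$ is a
symmetric $N\times N$-matrix over $K$ with zero diagonal. We write $e_i$
for the standard basis vectors of $K^N$ and put
\[ v_i(d):=ye_i+de_i\quad(d\in K),\qquad v_i(\infty):=e_i. \]
So for $d\in K$ the vector $v_i(d)$ is the $i$-th column of $y$ with $d$
filled in on the diagonal.

\begin{de}[Partial diagonal]
A {\em partial diagonal} is a map $\alpha:i\mapsto\alpha_i$ from a subset
$\dom\alpha\subseteq N$ to $\PP^1(K)=K\cup\{\infty\}$. It is {\em total}
if $\dom\alpha=N$. Its {\em rank} $\rk\alpha$ is the dimension of the span
of the $v_i(\alpha_i)$ with $i\in\dom\alpha$, and its {\em surplus} is
\[ \sigma(\alpha):=|\dom\alpha|-2\rk\alpha. \]
\end{de}

Let $\beta$ be total and let $E=\{i\mid\beta_i=\infty\}$. Computing modulo
the $e_i$ with $i\in E$ gives
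\begin{equation}\label{eq:Rank}
\rk\beta=|E|+\rk A,
\end{equation}
where $A$ is the principal submatrix of $y$ on $N\setminus E$ with the
$\beta_i$ filled in on the diagonal.

Give $K^N\oplus K^N$ the symplectic form
$\omega((a,b),(a',b'))=a\cdot b'-a'\cdot b$. It is the orthogonal sum of
the planes $W_i=Ke_i\oplus Ke_i$, and the lines in $W_i$ are
\[ \ell_i(d):=K(e_i,-de_i)\quad(d\in K),\qquad
\ell_i(\infty):=K(0,-e_i). \]
The map $(a,b)\mapsto ya-b$ sends the displayed generator of $\ell_i(d)$
to $v_i(d)$, also for $d=\infty$. Its kernel is the graph
$L=\{(a,ya)\mid a\in K^N\}$, and $\omega$ vanishes on $L$ because $y$ is
symmetric. Put $\ell_\alpha:=\bigoplus_{i\in\dom\alpha}\ell_i(\alpha_i)$
and $Z_\alpha:=L\cap\ell_\alpha$. Then
$\dim Z_\alpha=|\dom\alpha|-\rk\alpha$, so that
\begin{equation}\label{eq:Surplus}
\sigma(\alpha)=2\dim Z_\alpha-|\dom\alpha|.
\end{equation}

Two partial diagonals $\alpha,\beta$ {\em conflict} at $i$ if both are
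defined at $i$ and $\alpha_i\neq\beta_i$. We write $\alpha\sqcap\beta$ for
their common restriction to the indices where both are defined and agree.
We write $\alpha\sqcup\beta$ for their union after the conflicting indices
have been removed from both domains.

\begin{lm}[Exchange inequality]\label{lm:Exchange}
For all partial diagonals $\alpha,\beta$ we have
\[ \sigma(\alpha\sqcap\beta)+\sigma(\alpha\sqcup\beta)\geq
\sigma(\alpha)+\sigma(\beta). \]
\end{lm}

\begin{proof}
Let $C$ be the set of conflicts and let $p$ be the projection onto
$\bigoplus_{i\in C}W_i$. Distinct lines in $W_i$ pair non-trivially, so
$\omega$ is a perfect pairing between the $|C|$-dimensional spaces
$p(\ell_\alpha)$ and $p(\ell_\beta)$. For $z\in Z_\alpha$ and
$z'\in Z_\beta$ the components at an index outside $C$ are linearly
dependent. Hence $\omega(pz,pz')=\omega(z,z')=0$, and therefore
\[ \dim p(Z_\alpha)+\dim p(Z_\beta)\leq|C|. \]
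The spaces $Z_\alpha\cap\ker p$ and $Z_\beta\cap\ker p$ have their
intersection in $Z_{\alpha\sqcap\beta}$ and their sum in
$Z_{\alpha\sqcup\beta}$. It follows that
\[ \dim Z_{\alpha\sqcap\beta}+\dim Z_{\alpha\sqcup\beta}\geq
\dim Z_\alpha+\dim Z_\beta-|C|. \]
The sizes of the domains of $\alpha\sqcap\beta$ and $\alpha\sqcup\beta$
add up to $|\dom\alpha|+|\dom\beta|-2|C|$. Now apply \eqref{eq:Surplus}.
\end{proof}

\begin{lm}\label{lm:Loss}
Let $\alpha$ have maximal surplus among all partial diagonals and put
$D:=\dom\alpha$. For $T\subseteq D$ define the {\em loss}
\[ \lambda(T):=\sigma(\alpha)-\sigma(\alpha|_{D\setminus T})\geq0. \]
\begin{enumerate}
\item For $T,T'\subseteq D$ we have
$\lambda(T\cup T')\leq\lambda(T)+\lambda(T')$.
\item Let $\beta$ be total and let $T$ be its set of conflicts with
$\alpha$. Let $\gamma$ be the total diagonal that equals $\alpha$ on $D$
and $\beta$ elsewhere. Then
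\[ 2\lambda(T)\leq\sigma(\gamma)-\sigma(\beta). \]
\end{enumerate}
\end{lm}

\begin{proof}
Lemma~\ref{lm:Exchange} for $\alpha|_{D\setminus T}$ and
$\alpha|_{D\setminus T'}$ reads
$\lambda(T\cup T')+\lambda(T\cap T')\leq\lambda(T)+\lambda(T')$, which
implies (1). For (2) put $\beta':=\alpha\sqcup\beta=\beta|_{N\setminus T}$.
Then $\alpha\sqcap\beta=\alpha\sqcap\beta'=\alpha|_{D\setminus T}$ and
$\alpha\sqcup\beta'=\gamma$. Lemma~\ref{lm:Exchange} for the pairs
$(\alpha,\beta)$ and $(\alpha,\beta')$ gives
$\lambda(T)\leq\sigma(\beta')-\sigma(\beta)$ and
$\lambda(T)\leq\sigma(\gamma)-\sigma(\beta')$. Add these inequalities.
\end{proof}

\begin{re}
Both lemmas have their origin in combinatorial optimisation.
Lemma~\ref{lm:Exchange} is an instance of a submodularity property of
Bouchet's multimatroids \cite{Bo} that was observed by Huber and
Kolmogorov \cite{HK}. Applying such an inequality twice is the usual proof
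of {\em persistence} for half-integral relaxations \cite{IWY}, whose
prototype is the theorem of Nemhauser and Trotter on vertex covers
\cite{NT}. The same decomposition into symplectic planes underlies the
work of Holtz and Sturmfels on principal minors \cite{HS}.
\end{re}

\section{A linear threshold for the variety}\label{sec:Variety}

Here $K$ is algebraically closed, and we regard points of $X_{k,N}$ as
symmetric matrices with zero diagonal. Every symmetric matrix of rank at
most $k$ has the form $SQS^T$ with $Q$ a symmetric $k\times k$-matrix, and
a general $Q$ has the form $PP^T$. So in every characteristic $X_{k,N}$ is
the closure of the set of off-diagonal parts of symmetric matrices of rank
at most $k$. Infinite diagonal entries account exactly for the points
added by the closure.

\begin{lm}\label{lm:Closure}
A matrix $y$ lies in $X_{k,N}$ if and only if it has a total diagonal of
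rank at most $k$.
\end{lm}

\begin{proof}
The pairs $(y,\beta)$ with $\beta\in(\PP^1)^N$ and $\rk\beta\leq k$ form a
closed set. As $(\PP^1)^N$ is complete, its projection to the space of
matrices $y$ is closed. This projection contains the off-diagonal parts of
all symmetric matrices of rank at most $k$, and hence contains $X_{k,N}$.

Conversely, let $\rk\beta\leq k$, and let $E$ and $A$ be as in
\eqref{eq:Rank}. Let $P$ and $B$ be the $E\times E$-block and the
$E\times(N\setminus E)$-block of $y$. For general $\epsilon\in K$ the
matrix
\[ \begin{pmatrix} P+\epsilon^{-1}I & B\\
B^T & A+\epsilon B^T(I+\epsilon P)^{-1}B\end{pmatrix} \]
has rank $|E|+\rk A\leq k$, because its upper left block is invertible
with Schur complement $A$. Its off-diagonal part is regular at
$\epsilon=0$ and takes the value $y$ there. So $y\in X_{k,N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Variety}]
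Call $y$ an {\em obstruction} if $y\notin X_{k,N}$ while for every
$i\in N$ its submatrix on $N\setminus\{i\}$ lies in
$X_{k,N\setminus\{i\}}$. Membership passes to principal submatrices, so we
must show that the largest size $n=|N|$ of an obstruction is $2k+2$.

Let $y$ be an obstruction. By Lemma~\ref{lm:Closure} every total diagonal
has rank at least $k+1$, and hence surplus at most $n-2k-2$. For $i\in N$
take a total diagonal of rank at most $k$ for the submatrix on
$N\setminus\{i\}$, and extend it by the value $\infty$ at $i$. By
\eqref{eq:Rank} the result $\beta^i$ has rank at most $k+1$. So
$\sigma(\beta^i)=n-2k-2$, which is maximal among total diagonals.

Among the partial diagonals of maximal surplus choose $\alpha$ with
smallest domain $D$. Then $\lambda(T)>0$ for every non-empty
$T\subseteq D$. By Lemma~\ref{lm:Loss}(2) and the maximality of
$\sigma(\beta^i)$, no $\beta^i$ conflicts with $\alpha$. In particular
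$\alpha_i=\beta^i_i=\infty$ for all $i\in D$. Hence $\rk\alpha=|D|$ and
\[ n-2k-2=\sigma(\beta^i)\leq\sigma(\alpha)=-|D|\leq0. \]

For an obstruction of size $2k+2$ take the adjacency matrix of $k+1$
disjoint edges. It has a non-zero off-diagonal $(k+1)\times(k+1)$-minor.
After deleting any index it is the off-diagonal part of a direct sum of
$k$ all-one $2\times2$-matrices and a zero $1\times 1$-matrix.

The statement about radicals follows from the Nullstellensatz. It descends
to arbitrary fields because forming $I_{k,N}$ commutes with field
extension.
\end{proof}

\section{A quadratic threshold for the model}\label{sec:Model}

Now $K=\RR$. A {\em solution} for a real symmetric matrix $\Sigma$ is a
positive semidefinite matrix $A$ of rank at most $k$ that agrees with
$\Sigma$ off the diagonal and satisfies $A_{ii}<\Sigma_{ii}$ for all $i$.
So $\Sigma$ lies in the $k$-factor model if and only if it has a solution.
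In this section an {\em obstruction} is a matrix that has no solution,
while all its proper principal submatrices do. Theorem~\ref{thm:Model}
follows from the next two lemmas.

\begin{lm}\label{lm:Upper}
Every obstruction has size at most $(k+3)^2/4$.
\end{lm}

\begin{proof}
Let $\Sigma$ be an obstruction with index set $N$ of size $n$, where we
may assume $n\geq2$. We apply Section~\ref{sec:Exchange} to the
off-diagonal part $y$ of $\Sigma$. For each $i\in N$ choose a solution
$A^i$ for the submatrix on $N\setminus\{i\}$, and let $\beta^i$ be the
diagonal of $A^i$ extended by $\infty$ at $i$. By \eqref{eq:Rank} we have
$\sigma(\beta^i)\geq n-2k-2$.

Let $\alpha$ be a partial diagonal of maximal surplus, with domain $D$ and
rank $\rho$, and abbreviate $v_j:=v_j(\alpha_j)$ for $j\in D$. Define
$\delta\geq0$ by
\[ \sigma(\alpha)=n-2k-2+2\delta. \]
Since $\sigma(\alpha)\leq n-2\rho$, we have
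\begin{equation}\label{eq:Budget}
\rho+\delta\leq k+1.
\end{equation}
Let $T_i\subseteq D$ be the set of conflicts of $\beta^i$ with $\alpha$.
Lemma~\ref{lm:Loss}(2) gives
$2\lambda(T_i)\leq\sigma(\alpha)-\sigma(\beta^i)$, and so
\begin{equation}\label{eq:Small}
\lambda(T_i)\leq\delta\quad\text{for all } i\in N.
\end{equation}

We claim that {\em for each $j\in D$ there is an $i\in N$ such that $v_j$
is not in the span of the $v_l$ with $l\in D\setminus T_i$.}

Suppose first that $\alpha_j$ is finite and $\alpha_j<\Sigma_{jj}$. We
take $i=j$, and note that $j\in T_j$. Let $A$ be the $N\times N$-matrix
with off-diagonal part $y$ that extends $A^j$ and has $A_{jj}=\alpha_j$.
Then $v_j$ and the $v_l$ with $l\in D\setminus T_j$ are the corresponding
columns of $A$. If the former were in the span of the latter, then $A$
would have a kernel vector with non-zero $j$-th entry. It would then be
congruent to $A^j\oplus 0$, and hence be a solution for $\Sigma$. This is
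a contradiction.

Suppose next that $\alpha_j=\infty$ or $\alpha_j\geq\Sigma_{jj}$. We take
any $i\neq j$. As $\beta^i_j=A^i_{jj}<\Sigma_{jj}$, we have $j\in T_i$.
Assume that $v_j$ is a linear combination of the $v_l$ with
$l\in D\setminus T_i$, and delete the $i$-th coordinate from this
relation. Each such $v_l$ with $l\neq i$ becomes the $l$-th column of
$A^i$. If $i\in D\setminus T_i$, then $v_i=e_i$ becomes zero. So there is
a vector $x\in\RR^{N\setminus\{i\}}$ with $x_j=0$ and
\[ A^ix=\begin{cases} e_j & \text{if } \alpha_j=\infty,\\
A^ie_j+(\alpha_j-A^i_{jj})e_j & \text{otherwise.}\end{cases} \]
In the first case $x^TA^ix=0$ while $A^ix\neq0$. In the second case
$z:=e_j-x$ satisfies $z^TA^iz=A^i_{jj}-\alpha_j<0$. Both are impossible
for the positive semidefinite matrix $A^i$. This proves the claim.

We now cover $D$ by sets $T_i$, one at a time. As long as the union $T$ of
the sets chosen so far differs from $D$, pick $j\in D\setminus T$ and add
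the set $T_i$ that the claim provides for $j$. This strictly decreases the
span of the $v_l$ with $l\in D\setminus T$, since $v_j$ lies in the old
span and not in the new one. So $D$ is covered after at most $\rho$ steps.
By Lemma~\ref{lm:Loss}(1) and \eqref{eq:Small},
\[ n-2k-2+2\delta=\sigma(\alpha)=\lambda(D)\leq\rho\delta, \]
that is, $n\leq 2k+2+(\rho-2)\delta$. If $\rho\leq2$, then $n\leq 2k+2$.
Otherwise $\rho-2$ and $\delta$ are non-negative, and their sum is at most
$k-1$ by \eqref{eq:Budget}. In both cases
$n\leq 2k+2+(k-1)^2/4=(k+3)^2/4$.
\end{proof}

\begin{lm}\label{lm:Lower}
For all integers $p,q\geq2$ with $p+q=k+3$ there is a positive definite
obstruction of size $pq$.
\end{lm}

\begin{proof}
Let $G$ be the $q\times q$-matrix with diagonal entries $1$ and
off-diagonal entries $-\theta$, where $\theta=2/(2q-3)$. The smallest
eigenvalue of a principal $m\times m$-submatrix is $1-(m-1)\theta$. So $G$
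is not positive semidefinite, but all its proper principal submatrices are
positive definite. Hence there is an $s>0$ such that $G+se_1e_1^T$ is
positive semidefinite of rank $q-1$.

Partition a set $N$ into classes $N_1,\ldots,N_q$ of size $p$. Put
$H_{ij}:=G_{ab}$ for $i\in N_a$ and $j\in N_b$. Let $\Sigma:=H+\mu I$,
where $\mu>(p-1)s$ is so large that $\Sigma$ is positive definite.

Delete one index, which by symmetry we may take in $N_1$. For a vector $x$
on the remaining indices, let $z\in\RR^q$ be its vector of class sums. Add
$(p-1)s$ to the $p-1$ remaining diagonal entries of $H$ in $N_1$. The
resulting matrix has quadratic form
\[ z^TGz+(p-1)s\sum_i x_i^2
=z^T(G+se_1e_1^T)z+(p-1)s\sum_i\Big(x_i-\frac{z_1}{p-1}\Big)^2, \]
where $i$ runs over the remaining indices in $N_1$. This form is positive
semidefinite of rank at most $(q-1)+(p-2)=k$, so we have found a solution.

It remains to show that $\Sigma$ has no solution. Let $A=H+\diag(d)$ be
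positive semidefinite. If every class contained an index $i$ with
$d_i\leq0$, then the submatrix of $A$ on $q$ such indices would show that
$G$ is positive semidefinite. So we may assume that $d_i>0$ for all
$i\in N_1$. For $b=2,\ldots,q$ choose distinct $i_b,j_b\in N_b$. Consider
the submatrix of $A$ with rows $N_1\cup\{i_2,\ldots,i_q\}$ and columns
$N_1\cup\{j_2,\ldots,j_q\}$. Its lower right block is the invertible
matrix $(G_{ab})_{a,b\geq2}$. The Schur complement of that block is
$\diag(d_i)_{i\in N_1}$ plus a multiple of the all-one matrix, and so has
rank at least $p-1$. Hence $\rk A\geq(q-1)+(p-1)=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Model}]
Solutions restrict to principal submatrices, so $\nmod(k)$ is the largest
size of an obstruction. Apply Lemma~\ref{lm:Upper}, and
Lemma~\ref{lm:Lower} with $p=\lceil(k+3)/2\rceil$ and
$q=\lfloor(k+3)/2\rfloor$.
\end{proof}

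\begin{re}
The threshold is unchanged if the variances $\Psi_{ii}$ are allowed to be
zero. In the proof of Lemma~\ref{lm:Upper} one then moves the case
$\alpha_j=\Sigma_{jj}$ from the second half of the claim to the first. The
proof of Lemma~\ref{lm:Lower} needs no change.
\end{re}

\section{A generator with superexponentially many indices}
\label{sec:Ideal}

The assertions of Theorem~\ref{thm:Ideal} are insensitive to field
extension, so we take $K=\CC$. Fix $c\geq3$ and put $r:=\binom{c+1}2$. The
symmetric $r\times r$-matrices of corank at least $c$ have codimension
$r$, which is also the number of diagonal entries. In factor analysis this
situation is known as the Ledermann bound. We first count the completions
of a general matrix, and then show that a single diagonal entry tells them
apart.

\begin{lm}\label{lm:Count}
For a general symmetric $r\times r$-matrix $y$ there are exactly $g_c$
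vectors $d\in\CC^r$ for which $y+\diag(d)$ has corank at least $c$. For
each of them the corank equals $c$.
\end{lm}

\begin{proof}
Let $\LG$ be the Grassmannian of Lagrangian subspaces of
$\CC^r\oplus\CC^r$. The map $\beta\mapsto\ell_\beta$ of
Section~\ref{sec:Exchange} embeds $Y=(\PP^1)^r$ in $\LG$. The graph $L$ of
$y$ is a general point of $\LG$, and for $d\in\CC^r$ the corank of
$y+\diag(d)$ is $\dim(L\cap\ell_d)$. The set
\[ \Omega_L:=\{\ell\in\LG\mid\dim(L\cap\ell)\geq c\} \]
is a general translate of the Schubert variety indexed by the strict
partition $(c,c-1,\ldots,1)$, and has codimension $r$. By Kleiman's
theorem \cite{Kl} it meets $Y$ transversally in finitely many points. By
the same theorem, none of these points lies in $Y\setminus\CC^r$ or in the
locus where $\dim(L\cap\ell)>c$. So the number we seek is
$\int_Y[\Omega_L]$.

We use Pragacz's Giambelli formula for $\LG$ \cite{Pr}. Let $\tau_i$ be
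the $i$-th Chern class of the dual of the tautological bundle, and for
$i>j\geq0$ put
\[ \tau_{i,j}:=\tau_i\tau_j+2\sum_{a=1}^j(-1)^a\tau_{i+a}\tau_{j-a}. \]
Let $\nu$ be a strict partition, with a part $0$ appended if its length is
odd. The formula says that the Schubert class of $\nu$ is the Pfaffian of
the skew-symmetric matrix with entries $\tau_{\nu_a,\nu_b}$ for $a<b$.

On $Y$ the dual tautological bundle is the sum of the bundles
$\mathcal O(1)$ of the factors. Their first Chern classes
$h_1,\ldots,h_r$ satisfy $h_a^2=0$. With $h=h_1+\cdots+h_r$ it follows
that $\tau_i$ restricts to $h^i/i!$, and that $\int_Yh^r=r!$. From
$\sum_{a=1}^j(-1)^a\binom{i+j}{j-a}=-\binom{i+j-1}{j-1}$ we obtain
\[ \tau_{i,j}|_Y=\frac{h^{i+j}}{i!\,j!}\cdot\frac{i-j}{i+j}. \]
By Schur's identity, the Pfaffian of the matrix with entries
$(\nu_a-\nu_b)/(\nu_a+\nu_b)$ is the product of its entries above the
diagonal. Therefore
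\[ \int_Y[\Omega_L]
=r!\prod_{i=1}^c\frac1{i!}\prod_{1\leq j<i\leq c}\frac{i-j}{i+j}
=r!\prod_{i=1}^c\frac{(i-1)!}{(2i-1)!}=g_c. \qedhere \]
\end{proof}

The value $g_3=2$ agrees with the classical example of Wilson and
Worcester \cite{WW}, in which six variables have two different
three-factor solutions. The proof of the next lemma is a dimension count
of the kind that Bekker and ten Berge \cite{BtB} used to prove generic
identifiability below the Ledermann bound.

\begin{lm}\label{lm:Separate}
For general $y$, any two of the $g_c$ vectors in Lemma~\ref{lm:Count}
differ in every coordinate.
\end{lm}

\begin{proof}
Fix $t$ with $0<t<r$. Consider the pairs $(A,\Delta)$ in which $A$ is
symmetric, $\Delta$ is diagonal of rank $t$, and both $A$ and $A+\Delta$
have corank exactly $c$. It suffices to show that these pairs form a set
of dimension less than $\binom r2$, since then the off-diagonal parts of
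the matrices $A$ are not dense.

Put $M:=\ker A$ and $M':=\ker(A+\Delta)$. These spaces are orthogonal to
each other for the bilinear form $\Delta$, and
\[ M_0:=M\cap M'=M\cap\ker\Delta=M'\cap\ker\Delta. \]
Fix $a:=\dim M_0$ and put $b:=c-a$. The images of $M$ and $M'$ in the
non-degenerate $t$-dimensional space $\CC^r/\ker\Delta$ are orthogonal and
have dimension $b$. Hence $t\geq2b$.

We count parameters. There are $t$ for $\Delta$, and then $a(r-t-a)$ for
$M_0\subseteq\ker\Delta$. Both forms descend to $\CC^r/M_0$, which has
dimension $w:=r-a$. There are at most $b(w-b)$ parameters for $M/M_0$. Its
$\Delta$-orthogonal complement has dimension $w-b$, which leaves at most
$b(w-2b)$ parameters for $M'/M_0$. Finally, $A(x,\cdot)$ is now prescribed
for all $x$ in the $2b$-dimensional space $M/M_0\oplus M'/M_0$, so at most
$\binom{w-2b+1}2$ parameters remain for $A$. The last three numbers add up
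to $\binom{w+1}2-b(b+1)$. Using
$r=\binom{a+1}2+ab+\binom{b+1}2$ we find the total
\[ t+a(r-t-a)+\binom{w+1}2-b(b+1)=\binom r2-\eta, \]
where
\[ \eta:=(a-1)t+\binom{b+1}2-ab. \]
If $a=0$, then $\eta=r-t>0$. If $b=0$, then $\eta=(c-1)t>0$. If
$a,b\geq1$, then $t\geq2b$ gives $\eta\geq b(2a+b-3)/2$, which is positive
because $a+b=c\geq3$.
\end{proof}

Now let $k\geq\binom c2$. Take disjoint sets $U$ and $V$ with
\[ |U|=r-1,\qquad |V|=k+1-\binom c2, \]
so that $|U|+|V|=k+c$ and $1\leq|V|\leq k$. We treat the diagonal entries
indexed by $V$ as known. Thus we put
$R':=R_{U\cup V}[y_{vv}\mid v\in V]$ and let $I'\subseteq R'$ be the
kernel of $y_{ij}\mapsto x_i\cdot x_j$, where $i=j\in V$ is now allowed.
This is the prime ideal of the projection of the variety of symmetric
matrices of rank at most $k$ that forgets the diagonal entries indexed by
$U$. We give $y_{ij}$ the multidegree $e_i+e_j$. The ideal $I'$ and all
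ideals $I_{k,N}$ are homogeneous for this grading.

\begin{lm}\label{lm:Hypersurface}
The ideal $I'$ is generated by one non-zero polynomial $f$. Its
multidegree $(m_i)_{i\in U\cup V}$ satisfies $m_u\geq1$ for all $u\in U$
and $m_v\geq2g_c$ for all $v\in V$.
\end{lm}

\begin{proof}
Let $v\in V$. Give general values to all entries of a symmetric matrix on
$U\cup V$, except for the $r$ diagonal entries indexed by $U\cup\{v\}$.
The block on $V\setminus\{v\}$ is invertible, and the whole matrix has
rank at most $k$ if and only if the Schur complement of that block has
corank at least $c$. This Schur complement is an $r\times r$-matrix with
general off-diagonal entries. Its diagonal entries are the $r$ unknowns,
shifted by constants.

By Lemmas~\ref{lm:Count} and~\ref{lm:Separate}, the projection above
therefore meets a general line parallel to the $y_{vv}$-axis in exactly
$g_c$ points. So its closure is an irreducible hypersurface, and $I'=(f)$
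for a polynomial $f$ of degree at least $g_c$ in $y_{vv}$. As $I'$ is
homogeneous, so is $f$, and $m_v\geq2g_c$.

Permutations of $U$ preserve $I'$, so the $m_u$ with $u\in U$ are all
equal. If they were zero, then $f$ would be a relation among the entries
of the block on $V$. There is no such relation, because $|V|\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ideal}]
Let $N$ be the disjoint union of $U$ and of sets $N_v$ of size $m_v$, one
for each $v\in V$. By Lemma~\ref{lm:Hypersurface}, $|N|$ satisfies the
inequality in the theorem. Let $\pi:N\to U\cup V$ be the identity on $U$
and send $N_v$ to $v$. The homomorphism
\[ \phi:R_N\to R',\qquad y_{ij}\mapsto y_{\pi(i)\pi(j)}, \]
corresponds to the substitution $x_i\mapsto x_{\pi(i)}$, so it maps
$I_{k,N}$ into $I'=(f)$.

We construct an element of $I_{k,N}$ by polarising $f$. Take
indeterminates $t_i$ for $i\in N\setminus U$, and put $t_u:=1$ for
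$u\in U$. In $f$ substitute
\[ y_{ab}\ \mapsto\sum_{\pi(i)=a,\ \pi(j)=b}t_it_j\,y_{ij}, \]
and let $F$ be the coefficient of $\prod_{i\in N\setminus U}t_i$ in the
result. A diagonal variable $y_{ii}$ can only arise for $i\notin U$, and
then comes with a factor $t_i^2$. So $F\in R_N$. The substitution
corresponds to $x_a\mapsto\sum_{\pi(i)=a}t_ix_i$, and so $F\in I_{k,N}$.
The polynomial $F$ has degree $m_u$ at each $u\in U$ and degree $1$ at
every other index. Its image $\phi(F)$ is the coefficient of
$\prod_{i\notin U}t_i$ in
$f\cdot\prod_{v\in V}(\sum_{i\in N_v}t_i)^{m_v}$. Thus
\begin{equation}\label{eq:Restitution}
\phi(F)=\Big(\prod_{v\in V}m_v!\Big)f\neq0.
\end{equation}

Let $J\subseteq R_N$ be the ideal generated by all
$I_{k,N\setminus\{i\}}$, and fix distinct $u,u'\in U$. We show that
$y_{uu'}^sF\notin J$ for all $s\geq0$. This means that $J$ and $I_{k,N}$
differ even after inverting $y_{uu'}$, as the theorem asserts.

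Suppose that $y_{uu'}^sF\in J$. Taking homogeneous components, we can
write it as an $R_N$-linear combination of homogeneous polynomials $P$,
each of which lies in some $I_{k,N\setminus\{i\}}$ and has degree at most
$1$ at every index outside $U$. For such a $P$, the degree of $\phi(P)$ at
$\pi(i)$ is zero if $i\in U$, and at most $m_v-1$ if $i\in N_v$. In both
cases it is less than $m_{\pi(i)}$. Since $\phi(P)$ is a multiple of $f$,
it is zero. Hence $\phi(y_{uu'}^sF)=0$, which contradicts
\eqref{eq:Restitution}. In particular $\nid(k)\geq|N|$.

The last inequality of the theorem is trivial for $k\leq60$. For larger
$k$ choose $c$ maximal with $\binom c2\leq k$, so that $r>k$. The number
$\prod_{i=1}^c(2i-1)!/(i-1)!$ is a product of $r$ integers, each less than
$2c<\sqrt{8r}$. Together with $r!\geq(r/e)^r$ and $8e^2<60$ this gives
\[ \nid(k)\geq g_c\geq\Big(\frac r{8e^2}\Big)^{r/2}
\geq\Big(\frac k{60}\Big)^{k/2}. \qedhere \]
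\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GB}]
Suppose that at most $n_0$ indices occur in each element of an
$\Inc$-Gr\"obner basis. The $\Inc$-orbits of these elements generate the
ideal \cite[Section 2]{BD}. For $n\geq n_0$, setting all variables with an
index larger than $n$ to zero maps the ideal onto $I_{k,n}$. So $I_{k,n}$
is generated by polynomials with at most $n_0$ indices each, and
$n_0\geq\nid(k)$.
\end{proof}

\begin{re}
For $c=3$ Theorem~\ref{thm:Ideal} gives $|N|\geq4k-3$, which exceeds
$2k+2$ for all $k\geq3$. By Theorem~\ref{thm:Variety}, the equations in at
most $2k+2$ indices then define a non-reduced projective scheme whose
reduction is the projectivisation of $X_{k,N}$. So the two-factor theorem
of \cite{BD} is the last case in which these equations generate the ideal
for all $n$.
\end{re}

\end{document}
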